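\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\RS}{R\mathcal S}
\newcommand{\RSh}{R\hat{\mathcal S}}

\title[Varieties with $P_3=2$ and $q=\dim$]{A short proof of the
classification of varieties with $P_3(X)=2$ and $q(X)=\dim(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Vanishing theorems and the Fourier--Mukai transform often allow one to
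recognize an irregular variety from a few numerical invariants. The model
is the theorem of Chen and Hacon \cite{CH1} that the conditions $P_2(X)=1$,
$q(X)=\dim(X)$ characterize abelian varieties birationally. The paper
\cite{HP} of Hacon and Pardini culminates in the following classification
(Theorem 5 there), of which we give a simpler proof.
\medskip

\noindent{\bf Theorem 1.} {\em A smooth complex projective variety $X$
satisfies $P_3(X)=2$ and $q(X)=\dim(X)$ if and only if:
\begin{itemize}
\item[a)] $A:=\Alb(X)$ has a surjective homomorphism $\phi\colon A\to E$,
with connected fibers, to an elliptic curve;
\item[b)] the Albanese map is birational to a smooth double cover
$$\Spec\big(\OO_A\oplus(\phi^*L^{-1}\ot P)\big)\to A$$
branched along two distinct fibers of $\phi$, where $L\in\Pic(E)$ has
degree $1$, and $P\in\Pic^0(A)\setminus\phi^*\Pic^0(E)$ has order $2$.
\end{itemize}}
\medskip

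The connectedness in a) is implicit in \cite{HP}; see Remark
\ref{connected}.

The original proof determines, in thirteen steps, the locus
$$V^0(\omega_X):=\{P\in\Pic^0(X)\mid h^0(K_X+P)>0\},$$
the Iitaka fibration, and the direct image of $\omega_X$ on $A$. It uses
the generic vanishing theorems of Green--Lazarsfeld and Simpson, an
analysis of the derivative complex, a lemma of Ein--Lazarsfeld on the fixed
part of $|K_X+P|$, and structure results from \cite{CH1}, \cite{CH2}. The
later classifications for $P_3=4$ \cite{CH3} and for $P_2=2$ \cite{J2}
build on the same theory.

We use none of this, nor its later refinements such as the decomposition
theorem of \cite{CJ}. Our starting point is that $|3K_X|$ is a pencil. If
the Albanese map is onto, every member of every system $|K_X+P|$ is
contained in a member of this pencil. Hence $V^0(\omega_X)$ lies in
finitely many cosets of $\Pic^0(C)$, where $C$ is the curve given by the
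Stein factorization of the pencil. A computation of determinants turns this
into information on the branch locus.
\medskip

\noindent{\bf Proposition 2.} {\em Suppose that the Albanese map $X\to A$
is generically finite and onto, and let $\phi\colon A\to E$ be the quotient
by an abelian subvariety. If finitely many cosets of $\phi^*\Pic^0(E)$
cover $V^0(\omega_X)$, then the finite cover of $A$ given by Stein
factorization is \'etale near the general fiber of $\phi$.}
\medskip

A cover branched along fibers of a map to an elliptic curve is then
identified by its monodromy. The remaining ingredient is the following case
of \cite[Theorem 4]{HP}, which we also prove. The optimal bound is in
\cite{J1}.
\medskip

\noindent{\bf Proposition 3.} {\em The Albanese map of a smooth projective
variety with $1\le P_3(X)\le2$ is onto.}
\medskip

\noindent{\bf Attributions.} No result of \cite{HP} is assumed, but several
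ideas are borrowed. Lemma \ref{nonvan} is a form of Koll\'ar's theorem
\cite[14.7]{Ko2}, proved by Fourier--Mukai transform as in
\cite[\S2.3]{HP}. Lemma \ref{opposite} is a weak form of
\cite[\S6, Step 1]{HP}, and the perturbation in its proof is used in
\cite{CH1}, \cite{CH2}. Adding members of $|K_X+P|$ and $|2K_X-P|$ is also
an idea from \cite{HP}. Proposition 2 is a reformulation of
\cite[Theorem 2.3]{CH2}. Its case $E=0$ is due to Ein and Lazarsfeld, and
is treated by Fourier--Mukai methods in \cite{Pa}. For Proposition 3 we
combine Koll\'ar's argument \cite[\S\S10--11]{Ko1} with Riemann--Roch on a
curve, as in \cite{J1}. The final count of branch points is like the one in
\cite{J2}. The simplification comes from working directly with the pencil,
from the determinant proof of Proposition 2, and from the use of monodromy.
\medskip

\noindent{\bf Notation and conventions.} Varieties are complex and
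projective, and line bundles are often written as divisors. We put
$P_m(X)=h^0(mK_X)$ and $q(X)=h^1(\OO_X)$, and we identify $\Pic^0(X)$ with
$\Pic^0(\Alb(X))$. The symbol $\equiv$ means numerical equivalence. For
$f\colon X\to Z$ we put $K_{X/Z}=K_X-f^*K_Z$.

\section{Preliminaries}

This section states the theorems that we quote, all of them older than
\cite{HP}, and derives three lemmas from them.

\subsection{Maps to abelian varieties}

\begin{thm}\label{classical}\
\begin{itemize}
\item[a)] A smooth variety of Kodaira dimension $0$ which is generically
finite over a subvariety of an abelian variety is birational to an abelian
variety.
\item[b)] Let $W$ be a subvariety of an abelian variety with finite
stabilizer, and let $Z$ be a desingularization of $W$. Then $K_Z$ is big
and $P_1(Z)\ge\dim(Z)+1$.
\end{itemize}
\end{thm}
\begin{proof}
For a), see \cite[Theorem 1]{Ka}. For b), see \cite[10.9]{Ue} and
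\cite[(4.14)]{GH}: the Gauss map of $W$ is generically finite, and it is
defined by a subsystem of $|K_Z|$.
\end{proof}

\subsection{Fourier--Mukai transforms and determinants}\label{FM}

Let $A$ be an abelian variety and $\hat A=\Pic^0(A)$. The normalized
Poincar\'e bundle defines integral functors $\RSh_A\colon D^b(A)\to
D^b(\hat A)$ and $\RS_A\colon D^b(\hat A)\to D^b(A)$. By
\cite[Theorem 2.2]{Mu},
\begin{equation}\label{inversion}
\RS_A\circ\RSh_A\cong(-1_A)^*[-\dim(A)].
\end{equation}
For a coherent sheaf $\FF$ on $A$, put
$$V(\FF):=\{P\in\hat A\mid H^i(A,\FF\ot P)\ne0\text{ for some }i\}.$$
By cohomology and base change, the cohomology sheaves of $\RSh_A(\FF)$ are
supported on $V(\FF)$. In particular, $V(\FF)$ is empty only if $\FF=0$.

\begin{lem}\label{det}
Let $\phi\colon A\to E$ be the quotient by an abelian subvariety. If
$V(\FF)$ is contained in finitely many cosets of $\phi^*\hat E$, then
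$\det\FF$ is numerically trivial on the fibers of $\phi$.
\end{lem}
\begin{proof}
Filter the cohomology sheaves of $\RSh_A(\FF)$ by powers of the ideal of
the union of these cosets. This expresses the class of $\RSh_A(\FF)$ in the
Grothendieck group as an integral combination of coherent sheaves $\GG$,
each defined on a single reduced coset $Q+\phi^*\hat E\cong\hat E$.

On $A\times(Q+\phi^*\hat E)$, the Poincar\'e bundle of $A$ is the tensor
product of the pull-backs of $Q$ and of the Poincar\'e bundle of $E$. Flat
base change gives
$$\RS_A(\GG)\cong Q\ot\phi^*\RS_E(\GG),$$
whose determinant lies in the subgroup $\Pic^0(A)+\phi^*\Pic(E)$. This
subgroup is stable under $(-1_A)^*$, and the determinant is additive. By
\eqref{inversion}, the subgroup contains $\det\FF$.
\end{proof}

\subsection{Positivity of direct images}

\begin{thm}\label{direct}
Let $X$ be a smooth variety.
\begin{itemize}
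\item[a)] {\em (Koll\'ar)} Let $g\colon X\to B$ be a morphism and
$M\equiv g^*H+\Delta$ a divisor. Assume that $H$ is an ample $\QQ$-divisor
and that $\Delta$ is a $\QQ$-divisor with simple normal crossings support
and coefficients in $[0,1)$. Then $H^i(B,g_*\OO_X(K_X+M))=0$ for $i>0$.
\item[b)] {\em (Viehweg)} Let $f\colon X\to Z$ be surjective with $Z$
smooth, let $\EE=f_*\OO_X(mK_{X/Z})$ with $m\ge1$, and let $Z_0$ be the
open set where $\EE$ is locally free. If $N$ is a big $\QQ$-divisor on $Z$
and $r>0$ is sufficiently divisible, then $\Sym^r\EE\ot\OO_Z(rN)$ is
generically generated by its sections over $Z_0$.
\end{itemize}
\end{thm}
\begin{proof}
For a), apply \cite[10.15]{Ko2} to the normalization of $g(X)$. Part b) is
the weak positivity theorem \cite[Theorem III]{Vi}, once $N$ is written as
the sum of an ample and an effective $\QQ$-divisor.
\end{proof}

We use the following elementary properties of multiplier ideals
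\cite[\S9.2]{La}. Let $\Delta$ be an effective $\QQ$-divisor. The ideal
$\JJ(\Delta)$ decreases as $\Delta$ increases. One has
$\JJ(t\Delta)=\OO_X$ for small $t>0$, and
$\JJ(D+\Delta)=\JJ(\Delta)(-D)$ for $D$ effective and integral. The ideal
$\JJ(\mathfrak b^c)$ increases with $\mathfrak b$. Finally,
$\JJ(cD)=\JJ(\mathfrak b^c)$ if $0<c<1$ and $D$ is a general member of a
linear system with base ideal $\mathfrak b$.

\begin{lem}\label{nonvan}
Let $g\colon X\to B$ be a morphism from a smooth variety to an abelian
variety. Let $M\equiv g^*H+\Delta$ be a divisor, with $H$ an ample and
$\Delta$ an effective $\QQ$-divisor. If the sheaf
$$\FF:=g_*\big(\OO_X(K_X+M)\ot\JJ(\Delta)\big)$$
is nonzero, then $|K_X+M|\ne\emptyset$.
\end{lem}
\begin{proof}
Let $\mu\colon X'\to X$ be a log resolution of $\Delta$. Then $\FF$ is the
direct image of $\OO_{X'}(K_{X'}+\mu^*M-\lfloor\mu^*\Delta\rfloor)$. By
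Theorem \ref{direct}, a), the sheaf $\FF\ot P$ has no higher cohomology for
any $P\in\Pic^0(B)$. So $h^0(\FF\ot P)=\chi(\FF)$ for all $P$. This number
is positive because $V(\FF)\ne\emptyset$.
\end{proof}

\subsection{Twisted bicanonical systems}

\begin{lem}\label{opposite}
Let $X$ be a smooth variety whose Albanese map $a\colon X\to A$ is
generically finite and onto. If $P\in V^0(\omega_X)$, then
$|2K_X-P|\ne\emptyset$.
\end{lem}
\begin{proof}
Let $R\in|K_X|$ be the ramification divisor of $a$. The statement is
birational, so we may suppose that the Iitaka fibration is a morphism
$h\colon X\to Y$ with $Y$ smooth. By Theorem \ref{classical}, a), a very
general fiber $F$ of $h$ is birational to an abelian variety. Since
$K_F+P|_F$ is effective, $P|_F$ is trivial. Hence $h_*\OO_X(K_X-P)$ has
rank $1$.

The image $a(F)$ is a translate of an abelian subvariety $S$ of dimension
$\dim(F)$. The surjection $g\colon X\to B:=A/S$ contracts $F$, so by
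rigidity it factors through a rational map $Y\to B$. This map is a morphism
because $Y$ is smooth, and it is generically finite because
$\dim(Y)=\dim(B)$. Therefore $g_*\OO_X(K_X-P)\ne0$.

As $g$ factors through the Iitaka fibration, we can write
$K_X\equiv g^*H+\Gamma$, with $H$ an ample and $\Gamma$ an effective
$\QQ$-divisor. For a small rational $t>0$, put $\Delta=(1-t)R+t\Gamma$.
Then
$$K_X-P\equiv g^*(tH)+\Delta,\qquad
\JJ(\Delta)\supseteq\JJ(R+t\Gamma)=\OO_X(-R).$$
Thus $\OO_X(2K_X-P)\ot\JJ(\Delta)$ contains a copy of $\OO_X(K_X-P)$, and
Lemma \ref{nonvan} applies with $M=K_X-P$.
\end{proof}

\section{The branch locus}

We now prove Proposition 2 by applying Lemma \ref{det} to the direct image
of the canonical sheaf.

\begin{prop}\label{branch}
Let $X$ be a smooth variety whose Albanese map $a\colon X\to A$ is
generically finite and onto, with Stein factorization
$X\to\bar X\stackrel{\pi}{\to}A$. Let $\phi\colon A\to E$ be the quotient
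by an abelian subvariety, where $E=0$ is allowed. If $V^0(\omega_X)$ is
contained in finitely many cosets of $\phi^*\Pic^0(E)$, then $\pi$ is
\'etale over $\phi^{-1}(U)$ for some nonempty open set $U\subseteq E$.
\end{prop}
\begin{proof}
Write $n=\dim(X)$.
\medskip

\noindent{\bf Step 1.} {\em $V(a_*\omega_X)\subseteq V^0(\omega_X)$.}

This is the argument of \cite[Lemma 1.8]{EL}. Let $P\in V(a_*\omega_X)$. By
Grauert--Riemenschneider vanishing, $H^i(X,\omega_X\ot P)\ne0$ for some
$i$. By Serre duality, $H^{n-i}(X,P^{-1})\ne0$. Hodge symmetry for unitary
flat line bundles then gives a nonzero $\eta\in H^0(X,\Omega^{n-i}_X\ot
P)$. Global $1$-forms span $\Omega^1_X$ at a general point, so the wedge
product of $\eta$ with $i$ suitable $1$-forms is a nonzero section of
$\omega_X\ot P$.
\medskip

\noindent{\bf Step 2.} {\em The branch locus of $\pi$ is a union of fibers
of $\phi$.}

Outside a closed subset of $A$ of codimension $\ge2$, the map $a$ is finite
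and flat, it coincides with $\pi$, and duality gives
$a_*\omega_X\cong(a_*\OO_X)^\vee$. There the discriminant of the trace form
is a nonzero section of $(\det a_*\OO_X)^{-2}$, which vanishes exactly at
the points over which $a$ is not \'etale. The closure $D$ of its divisor
thus satisfies $\OO_A(D)\cong(\det a_*\omega_X)^2$. By purity, the branch
locus of $\pi$ is the support of $D$.

By Step 1 and Lemma \ref{det}, $D$ is numerically trivial on the fibers of
$\phi$. Since $D$ is effective, it contains every fiber that it meets. We
take $U=E\setminus\phi(D)$.
\end{proof}

\section{Surjectivity of the Albanese map}

This section proves Proposition 3. No assumption is made on $q(X)$.

\begin{prop}\label{onto}
If $X$ is smooth and $1\le P_3(X)\le2$, then $\alb_X$ is onto.
\end{prop}
\begin{proof}
Suppose not. The image of $X$ generates $\Alb(X)$, so it is not a translate
of an abelian subvariety. Divide by the identity component of its
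stabilizer. We obtain an abelian variety $B$ and a morphism $g\colon X\to
B$ whose image $W$ has positive dimension and finite stabilizer.

By flattening (cf.\ \cite[Lemma 7.3]{Vi}), there is a desingularization
$\nu\colon Z\to W$ such that the main component of $X\times_WZ$ is flat
over $Z$. Rename the original variety $X_0$, and let $X$ now be a
desingularization of this component. Then $g=\nu\circ f$ with $f\colon X\to
Z$ surjective. By flatness, a prime divisor of $X$ whose image in $Z$ has
codimension $\ge2$ is exceptional over $X_0$.

The sheaf $\EE:=f_*\OO_X(3K_{X/Z})$ is torsion free, and it is nonzero
because $P_3(X)>0$. Let $Z_0$ be the open set where it is locally free, and
let $\Xi$ be the sum of the prime divisors contained in $f^{-1}(Z\setminus
Z_0)$. Since $Z\setminus Z_0$ has codimension $\ge2$, the divisor $\Xi$ is
exceptional over $X_0$. Hence
\begin{equation}\label{exc}
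h^0(3K_X+k\Xi)=P_3(X)\quad\text{for all }k\ge0.
\end{equation}

\noindent{\bf Step 1.} {\em $|3K_X-f^*K_Z+k\Xi|\ne\emptyset$ for $k\gg0$.}

By Theorem \ref{classical}, b), there is an ample $\QQ$-divisor $H$ on $B$
such that $N:=K_Z-\nu^*H$ is big. Theorem \ref{direct}, b), applied to
$\frac32N$, gives an $r>0$ such that $rH$ is integral and
$\Sym^{2r}\EE\ot\OO_Z(3rN)$ is generically generated by finitely many
sections over $Z_0$. Under multiplication these become sections $\sigma_j$
of $6rK_{X/Z}+3rf^*N$ over $f^{-1}(Z_0)$. Put
$$M:=2K_X-f^*K_Z+k\Xi.$$
For $k\gg0$, the $\sigma_j$ extend to global sections of
$$6rK_{X/Z}+3rf^*N+3rk\Xi=3r(M-g^*H).$$
Let $\mathfrak b$ be the base ideal of $|3r(M-g^*H)|$, and let $3r\Delta$
be a general member. Then $M\equiv g^*H+\Delta$ and
$\JJ(\Delta)=\JJ(\mathfrak b^{1/(3r)})$.

Choose a nonempty affine open set $U\subseteq W$ over which $\nu$ is an
isomorphism. Regard $U$ as a subset of $Z$. After shrinking it, we have
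$U\subseteq Z_0$, the bundles $\omega_Z$ and $\OO_Z(3rN)$ are trivial on
$U$, and the chosen sections generate $\Sym^{2r}\EE$ on $U$.

Let $s$ be a nonzero section of $3K_X$, with divisor $D$. On $g^{-1}(U)$,
the section $s^{2r}$ is an $\OO(U)$-linear combination of the $\sigma_j$.
On this open set we therefore have $\mathfrak b\supseteq\OO_X(-2rD)$, and
so
$$\JJ(\Delta)\supseteq\JJ(\tfrac23D)\supseteq\OO_X(-D).$$
Thus $s$ gives a nonzero section of $\OO_X(K_X+M)\ot\JJ(\Delta)$ over
$g^{-1}(U)$. By Lemma \ref{nonvan}, $|K_X+M|\ne\emptyset$, as claimed.
\medskip

\noindent{\bf Step 2.} {\em The contradiction.}

Step 1, \eqref{exc} and Theorem \ref{classical}, b) give
$$2\ge P_3(X)\ge P_1(Z)\ge\dim(Z)+1.$$
So $Z$ is a curve of genus $2$. By Theorem \ref{direct}, b), we have
$\deg\EE+\rk\EE\cdot\deg N\ge0$ for every $\QQ$-divisor $N$ of positive
degree, and hence $\deg\EE\ge0$. Riemann--Roch now gives
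$$P_3(X)=h^0(\EE\ot\omega_Z^3)\ge\deg\EE+5\rk\EE\ge5,$$
contrary to the hypothesis.
\end{proof}

\section{Varieties with $P_3=2$ and $q=\dim$}

We can now prove the classification.

\begin{thm}\label{main}
For a smooth variety $X$, the equalities $P_3(X)=2$ and $q(X)=\dim(X)$ are
equivalent to conditions {\em a)} and {\em b)} of Theorem 1.
\end{thm}
\begin{proof}
Suppose that a) and b) hold. Then $q(X)=\dim(A)=\dim(X)$. The canonical
bundle of the double cover is the pull-back of $\phi^*L\ot P$, so
$$P_3(X)=h^0(\phi^*L^3\ot P)+h^0(\phi^*L^2).$$
The first term vanishes, because $P\notin\phi^*\Pic^0(E)$ is nontrivial on
the fibers of $\phi$. The second equals $2$.

Conversely, suppose that $P_3(X)=2$ and $q(X)=\dim(X)$. By Proposition
\ref{onto}, the Albanese map $a\colon X\to A$ is onto, and hence
generically finite. After blowing up, we may assume that the moving part of
$|3K_X|$ defines a morphism $X\to\mathbb P^1$. Let
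$X\stackrel{f}{\to}C\to\mathbb P^1$ be its Stein factorization.
\medskip

\noindent{\bf Step 1.} {\em $V^0(\omega_X)$ is contained in finitely many
cosets of $f^*\Pic^0(C)$.}

Let $\Phi$ be the fixed part of $|3K_X|$, let $d$ be the degree of
$C\to\mathbb P^1$, and let $\Sigma$ be the reduced divisor of critical
values of $f$. Each member of $|3K_X|$ is the sum of $\Phi$ and $d$ fibers
of $f$. The fibers over $C\setminus\Sigma$ are prime divisors.

Given $P\in V^0(\omega_X)$, choose $D_P\in|K_X+P|$. By Lemma
\ref{opposite}, we can add an effective divisor to $D_P$ and obtain a
member of $|3K_X|$. It follows that
$$D_P=D'_P+f^*\mathfrak d_P,\qquad 0\le D'_P\le\Phi+d\,f^*\Sigma,$$
for some divisor $\mathfrak d_P$ on $C$. There are only finitely many
possibilities for $D'_P$. If $D'_P=D'_Q$, then $P-Q$ is the class of
$f^*(\mathfrak d_P-\mathfrak d_Q)$. This class is numerically trivial, so
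it lies in $f^*\Pic^0(C)$.
\medskip

\noindent{\bf Step 2.} {\em $C$ is an elliptic curve, and $X$ is birational
to a smooth finite cover of $A$ branched along fibers of $A\to C$.}

Let $j\colon C\to E:=\Alb(C)$ be the Albanese map. For suitable base
points, $j\circ f=\phi\circ a$ with $\phi\colon A\to E$ a surjective
homomorphism. Since $a$ is onto, so is $j$. Thus either $E=0$, or $j$ is an
isomorphism onto an elliptic curve. In both cases $\phi\circ a$ has
connected fibers, and hence so does $\phi$.

By Step 1, Proposition \ref{branch} applies to $\phi$ and to the finite
part $\pi\colon\bar X\to A$ of $a$. The map $\pi$ is not \'etale, since
otherwise $\bar X$ would be an abelian variety and $P_3(X)=1$. Therefore
$E\cong C$ is an elliptic curve, and the branch locus of $\pi$ consists of
$r\ge1$ fibers $\phi^{-1}(p_1),\dots,\phi^{-1}(p_r)$.

A normal cover branched along a smooth divisor has the local analytic form
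$(z_1,z_2,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$. So $\bar X$ is smooth.
From now on we take $X=\bar X$, $a=\pi$ and $f=\phi\circ a$. The fibers of
$f$ are still connected.
\medskip

\noindent{\bf Step 3.} {\em The cover $a$ is Galois with abelian group $G$.
The local monodromies $\gamma_1,\dots,\gamma_r$ around the branch fibers
generate $G$, and $\gamma_1+\dots+\gamma_r=0$.}

Put $S=\ker\phi$ and $U=E\setminus\{p_1,\dots,p_r\}$. Since $S$ is
connected, there is an isomorphism of real tori $A\cong S\times E$ under
which $\phi$ is the projection. Hence
$$\pi_1(\phi^{-1}(U))\cong\pi_1(S)\times\pi_1(U).$$
Let $G$ be the monodromy group, acting on a general fiber of $a$. The image
of $\pi_1(S)$ in $G$ is central. It is also transitive, because the fibers
of $f$ are connected. So an element of $G$ that fixes one point fixes all
points. Thus $G$ acts simply transitively and equals the image of
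$\pi_1(S)$. This shows that $a$ is Galois with abelian group $G$.

The sum of small loops around the $p_i$ vanishes in $H_1(U,\mathbb Z)$, so
$\sum\gamma_i=0$. Finally, $X/\langle\gamma_1,\dots,\gamma_r\rangle\to A$
is \'etale. It is therefore an isogeny through which $a$ factors, and by
the universal property of the Albanese map it is an isomorphism.
\medskip

\noindent{\bf Step 4.} {\em The cover $a$ has the form stated in\/ {\em
b)}.}

Let $e_i\ge2$ be the order of $\gamma_i$. The ramification formula reads
$K_X=\sum(1-1/e_i)f^*p_i$. By Riemann--Roch on $E$,
$$2=P_3(X)\ge h^0\Big(E,\sum_{i=1}^r\lfloor3-3/e_i\rfloor\,p_i\Big)
=\sum_{i=1}^r\lfloor3-3/e_i\rfloor.$$
The $i$-th term is $1$ if $e_i=2$, and it is $2$ if $e_i\ge3$. Moreover
$r\ge2$, since $\gamma_1\ne0$ and $\sum\gamma_i=0$. Hence $r=2$ and
$e_1=e_2=2$. Then $\gamma_1=\gamma_2$, and $G\cong\mathbb Z/2$ by Step 3.

Consequently $a_*\OO_X=\OO_A\oplus M^{-1}$ for a line bundle $M$ with
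$M^2\cong\phi^*\OO_E(p_1+p_2)$. Choose $L\in\Pic(E)$ with
$L^2\cong\OO_E(p_1+p_2)$, and put $P=\phi^*L\ot M^{-1}$. Then $\deg L=1$
and $P^2\cong\OO_A$. In particular $P\in\Pic^0(A)$, as the N\'eron--Severi
group of $A$ is torsion free. On a general fiber of $\phi$, the bundle $P$
defines the \'etale double cover induced by $a$, and this cover is
connected. Therefore $P\notin\phi^*\Pic^0(E)$.
\end{proof}

\begin{rem}\label{connected}\upshape
The map $\phi$ constructed in \cite{HP} has connected fibers, although the
statement there only calls it surjective. The condition is needed for the
``if'' direction. Indeed, suppose that $\ker\phi$ has $k$ components and
that $P$ is nontrivial on the identity component. The computation at the
start of the proof then gives $P_3=2k$.
\end{rem}

\end{document}
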